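\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PA}{\textup{(A)}}
\newcommand{\PB}[1]{\textup{(B$_{#1}$)}}
\setlist{noitemsep}

\begin{document}

\title[Homeomorphisms that preserve $C^1$-submanifolds]{A quasiconformal characterization for homeomorphisms that preserve continuously differentiable submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
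We prove that a homeomorphism of an $n$-manifold that preserves the set of $k$-dimensional $C^1$-submanifolds, for some $1\le k\le n-1$, is locally quasiconformal. We then characterize these homeomorphisms by quasiconformality and one condition on the differential, tested on a set of full measure. This sharpens Booth's characterization for curves and extends it to every $k$. It also answers three of Booth's questions in the $C^1$ case. The groups for $k\ge2$ all coincide and are properly contained in the group for $k=1$. The non-differentiable points of an element form a null set, which can have Hausdorff dimension $n$. None of the groups admits a Polish group topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold without boundary of dimension $n\ge 2$, and let $1\le k\le n-1$. Following Booth~\cite{Booth}, we write $\homeo^k_r(M)$ for the group of homeomorphisms $F$ of $M$ such that $F$ and $F^{-1}$ both carry embedded $k$-dimensional $C^r$-submanifolds to $C^r$-submanifolds. Every germ of such a submanifold is a germ of a small embedded sphere. So the condition is local, and it makes no difference whether the submanifolds are required to be properly embedded, or compact and connected. In particular, $\homeo^1_1(M)$ is the group preserving simple closed $C^1$ curves.

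These groups come from the study of fine curve graphs. Le Roux--Wolff~\cite{LRW} found a non-differentiable surface homeomorphism that preserves smooth curves. Booth~\cite{BoothAut} identified $\homeo^1_r(S)$ with the automorphism group of the $C^r$-curve graph of a closed oriented surface $S$ of genus at least $2$. In~\cite{Booth}, she characterized $\homeo^1_1(M)$ by its action on tangent lines. She also asked what happens for $k\ge2$, how large the set of non-differentiable points can be, and whether the groups have Polish topologies \cite[Questions 1.4, 1.5 and 1.8]{Booth}. We know of no later progress on these questions.

We answer all three for $r=1$. The main new fact is that every element of $\homeo^k_1(M)$ is locally quasiconformal, although the definition of the group involves no bound of any kind.

Section~\ref{intro-main} states the results and Section~\ref{intro-related} compares them with earlier work. Section~\ref{intro-questions} lists what remains open, and Section~\ref{intro-overview} outlines the proof.

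\subsection{Statement of the main theorem}\label{intro-main}

We need three definitions. Each is made in smooth charts and is independent of the charts. We write $[v]$ for the line spanned by a vector $v\neq0$. A \emph{$k$-plane} is a $k$-dimensional linear subspace.

\medskip
\noindent\textit{Tangent maps.} Points $p_j\ne p$ \emph{converge to $p$ along the line $\ell$} if $p_j\to p$ and $[p_j-p]\to\ell$. A map $\bar dF_p:\PP T_pM\to\PP T_{F(p)}M$ is the \emph{tangent map} of $F$ at $p$ if $F(p_j)$ converges to $F(p)$ along $\bar dF_p(\ell)$ whenever $p_j$ converges to $p$ along $\ell$ (compare \cite[Proposition 3.5]{Booth}). For a plane $V\subset T_pM$, we let $\bar dF_p(V)$ be the union of the lines $\bar dF_p(\ell)$ with $\ell\subset V$. When tangent maps exist at all points, they form a map $\bar dF:\PP TM\to\PP TM$.

\medskip
\noindent\textit{Strong convergence of planes.} Let $V_j\subset T_{p_j}M$ and $V\subset T_pM$ be $k$-planes, with $p_j\neq p$. The sequence $\{(p_j,V_j)\}$ \emph{converges strongly} to $(p,V)$ if $p_j\to p$, $V_j\to V$, and the angle between $p_j-p$ and $V$ tends to $0$. For $k=1$ this is Booth's notion, except that we let the points approach $p$ from both sides.

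\medskip
\noindent\textit{Quasiconformality and regular points.} A homeomorphism $f$ between domains in $\R^n$ is \emph{$K$-quasiconformal} if it lies in $W^{1,n}_{\mathrm{loc}}$ and, at almost every $x$, it is differentiable with
$$\|df_x\|^n\le K\,|\det df_x|.$$
It may reverse orientation. A homeomorphism $F$ of $M$ is \emph{locally quasiconformal} if every point has a neighborhood on which $F$ is $K$-quasiconformal for some $K$. A point $p$ is \emph{regular} if $F$ is differentiable at $p$ and $dF_p$ is invertible.

\begin{theorem}\label{main}
Let $1\le k\le n-1$. A homeomorphism $F$ of $M$ belongs to $\homeo^k_1(M)$ if and only if it has the following two properties:
\begin{enumerate}[leftmargin=4em]
\item[\PA] $F$ is locally quasiconformal, and
\item[\PB{k}] there is a set $E$ of regular points, of full measure in $M$, such that the planes $dF_{p_j}(V_j)$ converge whenever $\{(p_j,V_j)\}$ is a strongly convergent sequence of $k$-planes with all $p_j\in E$.
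\end{enumerate}
In that case $E$ may be taken to be the set of all regular points, $F$ has a tangent map at every point, and $dF_{p_j}(V_j)\to\bar dF_p(V)$, where $(p,V)$ is the limit of the sequence.
\end{theorem}

The limit point $p$ in \PB{k} is not required to lie in $E$. The proof also shows that quasiconformality is exactly what separates one-sided from two-sided preservation.

\begin{cor}\label{onesided}
Suppose that $F\in\homeo(M)$ carries $k$-dimensional $C^1$-submanifolds to $C^1$-submanifolds. Then $F^{-1}$ does so too if and only if $F$ is locally quasiconformal.
\end{cor}

\noindent\textit{Consequences.} The next theorem describes the dependence on $k$, answering \cite[Question 1.4]{Booth}.

\begin{theorem}\label{nested}
If $n\ge3$, then
$$\diff^1(M)\;\lneq\;\homeo^{n-1}_1(M)=\cdots=\homeo^2_1(M)\;\lneq\;\homeo^1_1(M).$$
A homeomorphism $F$ belongs to $\homeo^2_1(M)$ if and only if it is locally quasiconformal and, for every $p$, there is a linear isomorphism $L:T_pM\to T_{F(p)}M$ with the following property. Whenever regular points $p_j$ converge to $p$ along a line $\ell$ and $dF_{p_j}/\|dF_{p_j}\|\to A$, the map $L^{-1}A$ preserves $\ell$ and acts on $T_pM/\ell$ as a scalar.
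\end{theorem}

We also obtain regularity for individual elements, and a negative answer to \cite[Question 1.8]{Booth} for $r=1$.

\begin{theorem}\label{regularity}
Let $F\in\homeo^k_1(M)$. Then
\begin{enumerate}[label=$(\roman*)$]
\item almost every point of $M$ is regular,
\item the tangent map $\bar dF_p$ is a bi-Lipschitz homeomorphism for every $p$, and
\item for all $p$ outside a countable union of Lipschitz hypersurfaces, $\bar dF_p$ is induced by a linear isomorphism and $\bar dF$ is continuous at every point of $\PP T_pM$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{polish}
The group $\homeo^k_1(M)$ admits no Polish group topology.
\end{theorem}

\noindent\textit{Examples and non-examples.} Each part of Theorem~\ref{regularity} is matched by an example. The two parts labeled $(i)$ answer \cite[Question 1.5]{Booth}: the non-differentiable set can be uncountable, but it cannot have positive measure.

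\begin{theorem}\label{examples}
The following hold for every $M$.
\begin{enumerate}[label=$(\roman*)$]
\item There is a homeomorphism that lies in $\homeo^k_1(M)$ for all $k$ and whose non-differentiable points form a compact set of Hausdorff dimension $n$.
\item Some element of $\homeo^1_1(M)$ has a tangent map that is not induced by a linear map. If $n=2$, every orientation-preserving bi-Lipschitz homeomorphism of $\PP T_pM$ is the tangent map of an element fixing $p$.
\item There is an $F\in\homeo^1_1(M)$ such that $\bar dF$ has a discontinuity over every point of a set of positive $(n-1)$-dimensional Hausdorff measure.
\end{enumerate}
\end{theorem}

Finally, both properties in Theorem~\ref{main} are needed, and quasiconformality is special to $r=1$.

\begin{theorem}\label{nonexamples}
Neither of \PA{} and \PB{k} implies the other. For $2\le r\le\infty$, the group $\homeo^k_r(M)$ contains an element that is not locally quasiconformal, and so it is not contained in $\homeo^k_1(M)$.
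\end{theorem}

\subsection{Quasiconformality and transverse sequences}\label{intro-related}

Booth's theorem \cite[Theorem 1.1]{Booth} describes $\homeo^1_1(M)$ by three properties. The tangent map exists and is a homeomorphism at every point, strongly convergent sequences of lines go to strongly convergent sequences, and transverse sequences go to transverse sequences. Here $\{(p_j,\ell_j)\}$ is transverse if $p_j$ converges along a line that is not an accumulation point of the $\ell_j$.

For $k=1$, Theorem~\ref{main} replaces the first and third properties by quasiconformality. It also weakens the second: only base points in a set of full measure are tested, and only ordinary convergence of the image lines is required. Combined with~\cite{BoothAut}, it shows that every automorphism of the $C^1$-curve graph of a closed oriented surface of genus at least $2$ is induced by a quasiconformal homeomorphism.

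Several known criteria derive quasiconformality from a uniform geometric bound. Agard--Gehring~\cite{AG} and Taari~\cite{Taari} use the distortion of angles. Ntalampekos~\cite{Nta} uses shrinking open sets of bounded eccentricity whose images also have bounded eccentricity. Our contribution is to extract a bound of the latter kind from a qualitative hypothesis. The step from that bound to quasiconformality is a classical volume comparison, which we include. Booth--Nolte--Verberne~\cite{BNV} ask the parallel question of whether a homeomorphism of a closed surface that sends quasicircles to quasicircles must be quasiconformal. We do not address that question.

\subsection{Further questions}\label{intro-questions}

Booth's questions on perfectness and automatic continuity are not treated here. Our results suggest two more.

\begin{quest}
Is every element of $\homeo^k_r(M)$ differentiable almost everywhere when $r\ge2$?
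\end{quest}

\noindent By Theorem~\ref{nonexamples}, our argument for $r=1$ does not apply.

\begin{quest}
For $n\ge3$, which bi-Lipschitz homeomorphisms of $\R\PP^{n-1}$ are tangent maps of elements of $\homeo^1_1(M)$?
\end{quest}

\subsection{Paper structure and overview of the proof}\label{intro-overview}

Section~\ref{sec-examples} contains the examples. They rely on Theorem~\ref{main}, whose proof does not use them. Section~\ref{sec-basics} collects the tools, Sections~\ref{sec-forward} and~\ref{sec-reverse} prove Theorem~\ref{main}, and Section~\ref{sec-consequences} derives its consequences.

\medskip
\noindent\textit{Forward direction.} By passing submanifolds through prescribed small discs, we show that near a point $p$ the maps $F$ and $F^{-1}$ send short, almost radial chords to almost radial chords. The image of a thin spindle around a radial segment is therefore trapped between two spindles with the same tips. Their angles are uniform near $p$ because projective space is compact. This bounds the diameter of the image in terms of its volume, which gives quasiconformality.

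\medskip
\noindent\textit{Reverse direction.} Quasiconformality makes the rescalings of $F$ precompact, and \PB{k} passes to their limits by weak convergence of derivatives. We deduce that the limiting secants of the image of a submanifold lie in a $k$-plane at each point, so the image is $C^1$. The same limits show that $F^{-1}$ inherits both properties.

\section{Example elements from $\homeo^k_1(M)$}\label{sec-examples}

The goal of this section is to prove Theorems~\ref{examples} and~\ref{nonexamples}. All of the maps are compactly supported homeomorphisms of $\R^n$. If a map is a smooth diffeomorphism away from a closed null set, we take $E$ to be the complement of that set. Then \PB{k} only has to be checked for sequences converging to a point of the null set. We use the standard facts (Q2) and (Q3) recalled in Section~\ref{sec-qc}, and the fact that bi-Lipschitz maps are quasiconformal.

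\subsection{Descriptions of the examples}

We begin with the three parts of Theorem~\ref{examples} and then turn to the non-examples.

\medskip
\noindent\textit{Example $(i)$: A non-differentiable set of full dimension.}

\begin{lemma}\label{ex-cantor}
There is a compactly supported $F$ that lies in $\homeo^k_1(\R^n)$ for all $k$ and whose non-differentiable points form a compact set of Hausdorff dimension $n$.
\end{lemma}

\begin{proof}
For a closed cube $Q$, let $x_Q$ be its center and let $\frac12Q$ be the concentric cube of half the side. Put $Q_0=[-\frac12,\frac12]^n$ and $\QQ_0=\{Q_0\}$. Form $\QQ_{m+1}$ by cutting $\frac12Q$ into $2^{mn}$ congruent cubes, for each $Q\in\QQ_m$. The cubes of $\QQ_m$ have side $s_m=2^{-m(m+1)/2}$, and their union $C_m$ has measure $2^{-mn}$. So $C=\bigcap_mC_m$ is a compact null set.

Let $\chi$ be smooth, supported in the interior of $Q_0$, and equal to $1$ on $\frac12Q_0$. Let $c\ge1$ be a Lipschitz constant for $x\mapsto\chi(x)x$, and put $\varepsilon_m=1/(c(m+2))$. Define $g_m$ to be the identity off $C_m$, and
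$$g_m(x)=x+\varepsilon_m\,\chi\Big(\frac{x-x_Q}{s_m}\Big)(x-x_Q)\qquad\text{for }x\in Q\in\QQ_m.$$
Then $\|dg_m-I\|\le 1/(m+2)$, so $g_m$ is a smooth diffeomorphism preserving each $Q\in\QQ_m$. Let
$$F_m=g_0\circ\cdots\circ g_{m-1},\qquad \lambda_m=\prod_{i<m}(1+\varepsilon_i).$$
By induction, $F_m$ is affine with differential $\lambda_mI$ on each cube of $\QQ_m$. Note that $\lambda_m\to\infty$ and $\lambda_ms_m\to0$.

For $i\ge m$, the map $F_m^{-1}\circ F_i$ preserves each cube of $\QQ_m$ and is the identity off $C_m$. Hence $|F_i-F_m|\le\sqrt n\,\lambda_ms_m$ and $|F_i^{-1}-F_m^{-1}|\le\sqrt n\,s_m$. So the $F_i$ converge uniformly to a homeomorphism $F$. It agrees with $F_m$ off $C_m$, and $F(Q)=F_m(Q)$ for $Q\in\QQ_m$. In particular $F$ is smooth off $C$. Since $\diam F(Q)=\lambda_m\diam Q$ for $Q\in\QQ_m$, it is not differentiable at any point of $C$.

For $m<i$ we have $dF_i=\lambda_m\,dg_m$ on $C_m\setminus C_{m+1}$. So every $F_i$ is $3^n$-quasiconformal, and by (Q3) so is $F$. Also, for $i\ge m$, the differentials $dF_i$ and $dF_m$ agree off $C_m$, and on $C_m$ both are positive multiples of matrices within $1/(m+2)$ of $I$. Thus $dF_i/\|dF_i\|$ converges uniformly to a continuous field of invertible matrices, which equals $dF/\|dF\|$ off $C$. This gives \PB{k} for every $k$, and Theorem~\ref{main} applies.

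Finally, let $\nu$ be a weak subsequential limit of the normalized Lebesgue measures on the $C_i$. It is a probability measure on $C$. For $i\ge m$, the $i$th measure gives each cube of $\QQ_m$ mass $2^{mn}s_m^n$. So an open ball $B$ of radius $t\in[s_m,s_{m-1})$, with $m\geq2$, satisfies
$$\nu(B)\le c'\,2^{mn}t^n\le c'\,t^{\,n-2n/(m-1)},$$
where $c'$ depends only on $n$. By the mass distribution principle, $C$ has Hausdorff dimension $n$.
\end{proof}

\noindent\textit{Example $(ii)$: Nonlinear tangent maps.} The first map below is homogeneous near the origin, as are the examples in~\cite{LRW} and several of those in~\cite{Booth}.

\begin{lemma}\label{ex-tangent}
There is a compactly supported $F\in\homeo^1_1(\R^n)$ fixing $0$ such that $\bar dF_0$ is not induced by a linear map. If $n=2$, every orientation-preserving bi-Lipschitz homeomorphism of $\R\PP^1$ is the tangent map at $0$ of a compactly supported element fixing $0$.
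\end{lemma}

\begin{proof}
Choose a smooth path $\phi_t$ of diffeomorphisms of $S^{n-1}$ commuting with the antipodal map, with $\phi_t=\phi_0$ for $t\le1$ and $\phi_t=\mathrm{id}$ for $t\ge2$. Arrange that $\phi_0\ne\mathrm{id}$ and that $\phi_0$ fixes a nonempty open set pointwise. Then the map that $\phi_0$ induces on $\R\PP^{n-1}$ does not come from a linear map. Put $F(tu)=t\phi_t(u)$ for $t\geq0$ and $u\in S^{n-1}$. This map is bi-Lipschitz and is a smooth diffeomorphism off $0$. Near $0$, the differential $dF_x$ is a continuous function of the line $[x]$, so \PB{1} holds. The tangent map at $0$ is induced by $\phi_0$.

For $n=2$, lift the given homeomorphism to an increasing $L$-bi-Lipschitz map $h:\R\to\R$ with $h(\theta+\pi)=h(\theta)+\pi$. Let $\kappa$ be a smooth probability density supported in $[-1,1]$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $0$. In polar coordinates $(t,\theta)$, define $F(t,\theta)=(t,H(t,\theta))$, where
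$$H(t,\theta)=\chi(t)\int h(\theta-ts)\kappa(s)\,ds+(1-\chi(t))\,\theta.$$
For $t>0$ the function $H$ is smooth, $\partial_tH$ is bounded, and $1/L\le\partial_\theta H\le L$. In orthonormal polar frames,
$$dF=\begin{pmatrix}1&0\\ t\,\partial_tH&\partial_\theta H\end{pmatrix}.$$
So $F$ is bi-Lipschitz. Suppose that $\{(p_j,\ell_j)\}$ converges strongly to $(0,\ell)$, where $\ell$ has angle $\theta$. Since $H(t,\cdot)\to h$ uniformly as $t\to0$, the lines $dF_{p_j}(\ell_j)$ converge to the line of angle $h(\theta)$. Theorem~\ref{main} completes the proof.
\end{proof}

\noindent\textit{Example $(iii)$: Many discontinuities on the projective tangent bundle.}

\begin{lemma}\label{ex-discont}
Let $C\subset\R^{n-1}$ be nonempty, compact and nowhere dense. There is a compactly supported $F\in\homeo^1_1(\R^n)$ such that $\bar dF$ has a discontinuity over every point of $C\times\{0\}$.
\end{lemma}

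\begin{proof}
Choose a bounded sequence of distinct points $c_i\in\R^{n-1}\setminus C$, $i\geq1$, whose set of limit points is $C$. Let $R_i$ be one third of the distance from $c_i$ to $C\cup\{c_j:j\ne i\}$. Let $\chi$ and $w$ be smooth functions supported in the unit balls of $\R^{n-1}$ and $\R$, with $0\le\chi\le\chi(0)=1$ and $|w'|\le w'(0)=\frac12$. Put $F(y,t)=(y,t+g(y,t))$, where
$$g(y,t)=\sum_i\frac{R_i}{i}\,\chi\Big(\frac{y-c_i}{R_i}\Big)\,w\Big(\frac{it}{R_i}\Big).$$
The terms have disjoint supports, which accumulate only on $C\times\{0\}$. We have $|\partial_tg|\le\frac12$, and $|\nabla_yg|=O(1/i)$ on the $i$th support. So $F$ is bi-Lipschitz and is a smooth diffeomorphism off $C\times\{0\}$.

Let $\{(p_j,\ell_j)\}$ converge strongly to $(p,\ell)$, with $p\in C\times\{0\}$ and $p_j\notin C\times\{0\}$. A point $x=(y,t)$ of the $i$th support satisfies $|t|\le|x-p|/i$. So if $\ell$ is not horizontal, then $dF_{p_j}=I$ for large $j$. If $\ell$ is horizontal, we use that the $dF_{p_j}$ are bounded and converge to the identity on horizontal vectors. In both cases $dF_{p_j}(\ell_j)\to\ell$. By Theorem~\ref{main}, $F\in\homeo^1_1(\R^n)$ and $\bar dF_p$ is the identity. But the points $(c_i,0)$ accumulate at $p$, and at each of them $dF=\operatorname{diag}(1,\dots,1,\frac32)$.
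\end{proof}

\noindent\textit{Radial maps.} Let $\rho$ be a homeomorphism of $[0,\infty)$ that is smooth with positive derivative on $(0,\infty)$, and such that $\rho(t)=t$ for large $t$. Put $R(x)=\rho(|x|)\,x/|x|$, $R(0)=0$, and $\sigma(t)=t\rho'(t)/\rho(t)$.

\begin{lemma}\label{ex-radial}
Suppose that $\inf\sigma>0$. Then $R$ has property \PB{k} for every $k$, and it has property \PA{} if and only if $\sup\sigma<\infty$.
\end{lemma}

\begin{proof}
Up to a positive factor, $dR_x$ multiplies $x$ by $\sigma(|x|)$ and fixes $x^\perp$ pointwise. Together with (Q2), this gives the statement about \PA. Let $\{(p_j,V_j)\}$ converge strongly to $(0,V)$, and let $v_j$ be the orthogonal projection of $p_j$ to $V_j$. For large $j$, the plane $V_j$ is the orthogonal sum of $[v_j]$ and $V_j\cap p_j^\perp$. The map $dR_{p_j}$ preserves the second summand. It divides the tangent of the angle between $[v_j]$ and $[p_j]$ by $\sigma(|p_j|)$. That angle tends to $0$, so $dR_{p_j}(V_j)\to V$.
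\end{proof}

\noindent\textit{A non-example in higher regularity.} Rosenthal~\cite{Ros} observed that a convergent sequence in the plane can meet every $C^2$ curve in a finite set; see also~\cite[Section 2]{BoothAut}. We use the same idea with small balls.

\begin{lemma}\label{ex-higher}
There is a compactly supported homeomorphism of $\R^n$ that is not locally quasiconformal and lies in $\homeo^k_r(\R^n)$ for all $k$ and all $2\le r\le\infty$.
\end{lemma}

\begin{proof}
Fix exponents $1=a_1<\cdots<a_n<2$. Let $B_i$ be the closed ball of radius $t_i^2$ about $(t_i^{a_1},\dots,t_i^{a_n})$, where $t_i\to0^+$ so quickly that the balls are disjoint and miss $0$. Let $F$ be the identity off the balls. On $B_i$, let it be a smooth diffeomorphism that is supported in the interior and is not $i$-quasiconformal. Then $F$ is a homeomorphism and a smooth diffeomorphism off $0$, but it is not quasiconformal near $0$.

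A $C^2$-submanifold $N$ of positive codimension through $0$ lies, near $0$, in the zero set of a function $f(x)=\langle\xi,x\rangle+O(|x|^2)$ with $\xi\ne0$. For some $c>0$ and all large $i$, we have $|f|\ge c\,t_i^{a_n}-O(t_i^2)>0$ on $B_i$. So $F$ and $F^{-1}$ fix a neighborhood of $0$ in $N$ pointwise, and the lemma follows.
\end{proof}

\subsection{The proofs of Theorems~\ref{examples} and~\ref{nonexamples}}

\begin{proof}
Transfer each map to $M$ by a chart and extend it by the identity. All of the properties in question are local. Theorem~\ref{examples} then follows from Lemmas~\ref{ex-cantor}--\ref{ex-discont}, where in the last one we take $C$ of positive measure.

By Lemma~\ref{ex-radial}, a radial map with $\rho(t)=e^{-1/t}$ near $0$ has \PB{k} but not \PA. Next, let $\chi$ be a bump function equal to $1$ near $0$, and let $\varepsilon>0$ be small. The map $x\mapsto x+\varepsilon\chi(x)|x_1|e_n$ is bi-Lipschitz, and it creases the plane spanned by $e_1,\dots,e_k$. So it has \PA{} but, by Theorem~\ref{main}, not \PB{k}. Lemma~\ref{ex-higher} gives the rest of Theorem~\ref{nonexamples}.
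\end{proof}

\section{Connections between submanifolds, sequences, and differentials}\label{sec-basics}

This section gives a way to construct $C^1$-submanifolds, a way to recognize them, and a reformulation of \PB{k}. We write $|X|$ for the Lebesgue measure of a set $X$.

\subsection{Connecting the discs}

The next proposition extends \cite[Proposition 3.1]{Booth}, which goes back to Rosenthal~\cite{Ros}, from points on curves to discs in submanifolds. Its proof is an elementary case of Whitney's extension method~\cite{Whitney}.

\begin{prop}\label{discs}
Suppose that finitely many sequences of $k$-planes in $\R^n$ converge strongly to the same limit $(0,V)$. Then there is a $k$-dimensional $C^1$-submanifold $N$ through $0$, with $T_0N=V$, such that each of the sequences has infinitely many terms $(p_j,V_j)$ for which
$$(p_j+V_j)\cap B\big(p_j,|p_j|/8\big)\subset N.$$
\end{prop}

\begin{proof}
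Taking terms from the given sequences in turn, we form a single sequence $\{(p_j,V_j)\}$ that converges strongly to $(0,V)$ and satisfies $|p_{j+1}|\le|p_j|/10$. Write $p_j=(s_j,t_j)\in V\oplus V^\perp$, so that $|t_j|=o(|s_j|)$. After discarding finitely many terms, $|s_j|\ge|p_j|/2$ and $V_j$ is the graph of a linear map $L_j:V\to V^\perp$, with $L_j\to0$.

Let $\chi$ be a smooth function on $V$ that is supported in $B(0,\frac12)$ and equals $1$ on $B(0,\frac14)$. Define
$$g(s)=\sum_j\chi\Big(\frac{s-s_j}{|s_j|}\Big)\big(t_j+L_j(s-s_j)\big).$$
Since $|s_{j+1}|\le|s_j|/5$, the terms have disjoint supports, none of which contains $0$. The $j$th term has $C^1$ norm $O(|t_j|/|s_j|+\|L_j\|)$, which tends to $0$. So the series converges in $C^1$, with $g(0)=0$ and $dg_0=0$. Let $N$ be the graph of $g$. It coincides with $p_j+V_j$ over $B(s_j,|s_j|/4)$, so it contains the required discs.
\end{proof}

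\subsection{Secants}

A \emph{limiting secant} of a set $X\subset\R^n$ at $q$ is a limit of lines $[b_j-a_j]$, where $a_j\ne b_j$ are points of $X$ converging to $q$. The limiting secants of a $C^1$-submanifold are exactly the lines in its tangent plane. The converse below is classical; see Gluck~\cite{Gluck}, and Bigolin--Greco~\cite{BG} for its history. We include the short proof.

\begin{lemma}\label{secants}
Let $X\subset\R^n$ be a topological $k$-manifold in the subspace topology. Suppose that for each $q\in X$, the limiting secants at $q$ lie in a $k$-plane $W_q$. Then $X$ is a $C^1$-submanifold.
\end{lemma}

\begin{proof}
No limiting secant at $q$ is orthogonal to $W_q$. So the orthogonal projection to $W_q$ is bi-Lipschitz on an open neighborhood of $q$ in $X$. By invariance of domain, this neighborhood is the graph of a Lipschitz map $g$ over an open subset of $W_q$.

Let $q'=(s,g(s))$. Every line in $W_q$ is the projection of a limiting secant at $q'$, so $W_{q'}$ is the graph of a linear map $L_s$. The hypothesis at $q'$ now says that
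$$g(s')-g(s'')=L_s(s'-s'')+o(|s'-s''|)\qquad\text{as }s',s''\to s.$$
This holds for every $s$. It shows both that $dg_s=L_s$ and that $dg_{s'}\to dg_s$ as $s'\to s$.
\end{proof}

\subsection{Quasiconformal maps and limit differentials}\label{sec-qc}

We use the following standard facts. For (Q1)--(Q3), see V\"ais\"al\"a \cite[Sections 13, 17, 32--34 and 37]{Vaisala}; our $K$ is a bound for his outer dilatation. For (Q4), see Heinonen \cite[Theorem 11.14]{Heinonen}.

\begin{enumerate}[label=(Q\arabic*)]
\item Let $f$ be $K$-quasiconformal. Then almost every point is regular, $f$ sends null sets to null sets, and $\int_X\|df\|^n\le K|f(X)|$ for every Borel set $X$. The inverse of $f$ is $K^{n-1}$-quasiconformal. The composition of $f$ with a $K'$-quasiconformal map is $KK'$-quasiconformal.
\item A homeomorphism that is $K$-quasiconformal off a single point is $K$-quasiconformal.
\item A homeomorphism that is a locally uniform limit of $K$-quasiconformal maps is $K$-quasiconformal.
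\item There is a homeomorphism $\eta$ of $[0,\infty)$, depending only on $n$ and $K$, such that a $K$-quasiconformal map $f$ on $B(x_0,2t)$ is \emph{$\eta$-quasisymmetric} on $B(x_0,t)$. That is, for distinct $x,y,z\in B(x_0,t)$,
$$\frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le\eta\Big(\frac{|x-y|}{|x-z|}\Big).$$
\end{enumerate}

Now let $F$ be locally quasiconformal, let $E$ be a full-measure set of regular points, and work in charts. At a regular point $x$, the map $dF_x$ is a limit of rescalings of $F$. By (Q3), it is $K$-quasiconformal if $F$ is $K$-quasiconformal near $x$. So for $x\in E$ near a given point $p$, the classes $[dF_x]$ stay in a compact subset of $\mathrm{PGL}_n(\R)$.

A \emph{limit differential at $p$ along $\ell$} is a limit in $\mathrm{PGL}_n(\R)$ of classes $[dF_{p_j}]$, where $p_j\in E$ converges to $p$ along $\ell$. We denote the set of these by $\LL_p(\ell)$. It is nonempty because $E$ is dense.

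\begin{lemma}\label{limitdiff}
Property \PB{k} holds with the set $E$ if and only if, for each $p$ and each $k$-plane $V$, there is a plane $\Psi_p(V)$ such that
\begin{equation}\label{eq-psi}
A(V)=\Psi_p(V)\qquad\text{for all lines }\ell\subset V\text{ and all }A\in\LL_p(\ell).
\end{equation}
In that case \PB{m} holds with the set $E$ for all $1\le m\le k$, and the resulting map $\Psi_p$ on lines is continuous.
\end{lemma}

\begin{proof}
Assume \PB{k}, and take $A\in\LL_p(\ell)$ and $A'\in\LL_p(\ell')$ with $\ell,\ell'\subset V$. Interleave the sequences defining $A$ and $A'$, and attach the plane $V$ to every point. The result converges strongly to $(p,V)$, so $A(V)=A'(V)$.

Conversely, assume~\eqref{eq-psi}, and let $\{(p_j,V_j)\}$ converge strongly to $(p,V)$ with $p_j\in E$. Every subsequence has a further subsequence along which $[p_j-p]\to\ell\subset V$ and $[dF_{p_j}]\to A\in\LL_p(\ell)$. Along it, $dF_{p_j}(V_j)\to A(V)=\Psi_p(V)$. So the whole sequence converges to $\Psi_p(V)$.

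Since $k\le n-1$, a plane $W$ of dimension $m\le k$ is the intersection of the $k$-planes containing it. For $\ell\subset W$ and $A\in\LL_p(\ell)$, the plane $A(W)=\bigcap_{V\supset W}\Psi_p(V)$ does not depend on $\ell$ or $A$. This gives \PB{m}. Finally, the pairs $(\ell,A)$ with $A\in\LL_p(\ell)$ form the cluster set of $([x-p],[dF_x])$ as $x\to p$ in $E$, which is compact. So the map $\Psi_p$ on lines has compact graph and is continuous.
\end{proof}

\section{Properties of $\homeo^k_1(M)$}\label{sec-forward}

Here we prove the forward direction of Theorem~\ref{main}.

\begin{prop}\label{forward}
Let $F\in\homeo^k_1(M)$. Then $F$ has a tangent map at every point and is locally quasiconformal. If $\{(p_j,V_j)\}$ is a sequence of $k$-planes at regular points that converges strongly to $(p,V)$, then $dF_{p_j}(V_j)\to\bar dF_p(V)$.
\end{prop}

We first study lines and chords, and then establish the two properties in turn. Throughout the section we fix a point $p$ and use charts in which $p=F(p)=0$.

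\subsection{The tangent map and chords}

For $k=1$, the following lemma is essentially \cite[Lemma 4.2]{Booth}. For larger $k$ we do not yet know that $F$ preserves curves, so we use linear dependence instead.

\begin{lemma}\label{tangent}
Let $F\in\homeo^k_1(M)$. Then $\bar dF_0$ exists and is a homeomorphism. If $N$ is a $k$-dimensional $C^1$-submanifold through $0$, then $T_0F(N)=\bar dF_0(T_0N)$.
\end{lemma}

\begin{proof}
Let $\mathcal R\subset\R\PP^{n-1}\times\R\PP^{n-1}$ be the cluster set of $([x],[F(x)])$ as $x\to0$. It is compact and projects onto both factors.

Take pairs $(\ell_i,\ell_i')\in\mathcal R$ for $0\le i\le k$, and suppose that the $\ell_i$ lie in a $k$-plane $V$. For each pair, choose a sequence of points that realizes it, and attach the plane $V$ to each point. Proposition~\ref{discs} gives a submanifold $N$ that contains a subsequence of each of these sequences. Since $F(N)$ is $C^1$, all of the $\ell_i'$ lie in the $k$-plane $T_0F(N)$.

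Now suppose that $(\ell,\ell_0')$ and $(\ell,\ell_1')$ lie in $\mathcal R$, with $\ell_0'\ne\ell_1'$. Because $k+1\le n$, we can extend these two lines to linearly independent lines $\ell_0',\dots,\ell_k'$. Choose $\ell_i$ with $(\ell_i,\ell_i')\in\mathcal R$, taking $\ell_0=\ell_1=\ell$. The $\ell_i$ lie in a $k$-plane, which contradicts the previous paragraph. So $\mathcal R$ is the graph of a map, and by compactness this map is $\bar dF_0$. The same argument for $F^{-1}$ shows that it is a bijection. Its graph is compact, so it is a homeomorphism.

The last statement holds because the lines in $T_0N$ are those along which some sequence in $N$ converges to $0$, and likewise for $F(N)$.
\end{proof}

\begin{lemma}\label{chords}
Let $F\in\homeo^k_1(M)$. Suppose that $a_j\to0$ along $\ell$, that $0<|b_j-a_j|=o(|a_j|)$, and that $[b_j-a_j]\to\ell$. Then $[F(b_j)-F(a_j)]\to\bar dF_0(\ell)$.
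\end{lemma}

\begin{proof}
If not, we may pass to a subsequence along which $[F(b_j)-F(a_j)]\to\bar dF_0(\ell^*)$ for some line $\ell^*\ne\ell$. Choose a $k$-plane $V$ that contains $\ell$ but not $\ell^*$. Applying small rotations to $V$, we get $k$-planes $V_j\to V$ with $b_j-a_j\in V_j$. Then $\{(a_j,V_j)\}$ converges strongly to $(0,V)$.

By Proposition~\ref{discs}, some $C^1$-submanifold $N$ with $T_0N=V$ contains both $a_j$ and $b_j$ for infinitely many $j$. So $\bar dF_0(\ell^*)$ is a limiting secant of $F(N)$ at $0$, and it lies in $T_0F(N)=\bar dF_0(V)$. Since $\bar dF_0$ is injective, $\ell^*\subset V$. This is a contradiction.
\end{proof}

\subsection{Property (A): Quasiconformality}

For $a\ne b$ and $0<\theta\le\pi/4$, define the \emph{spindle}
$$D_\theta(a,b)=\{z\ne a,b:\ \angle zab<\theta\ \text{ and }\ \angle zba<\theta\}.$$
It is open and convex, and it contains the open segment from $a$ to $b$. If $x$ is the midpoint of this segment, then
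\begin{equation}\label{eq-balls}
B\big(x,\tfrac12|b-a|\sin\theta\big)\subset D_\theta(a,b)\subset B\big(x,\tfrac12|b-a|\big).
\end{equation}
We call the pair $(a,b)$ \emph{$\delta$-radial} if
$$|a|<\delta,\qquad 0<|b-a|<\delta|a|,\qquad \angle\big([b-a],[a]\big)<\delta.$$

\begin{lemma}\label{spindles}
Let $F\in\homeo^k_1(M)$ and $0<\theta\le\pi/4$. There is a $\delta\in(0,\theta)$ such that every $\delta$-radial pair $(a,b)$ satisfies
$$F\big(D_\delta(a,b)\big)\subset D_\theta\big(F(a),F(b)\big).$$
\end{lemma}

\begin{proof}
We claim that the following holds for small $\delta$. If $(a,b)$ is $\delta$-radial and $z\in D_\delta(a,b)$, then each of the lines $[F(z)-F(a)]$ and $[F(z)-F(b)]$ makes an angle less than $\theta$ with $[F(b)-F(a)]$. Otherwise there are counterexamples $a_j,b_j,z_j$ with $\delta_j\to0$. After passing to a subsequence, $a_j\to0$ along some line $\ell$. Lemma~\ref{chords} applies to each of the sequences of pairs $(a_j,b_j)$, $(a_j,z_j)$ and $(b_j,z_j)$. So all three lines converge to $\bar dF_0(\ell)$, a contradiction.

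The claim concerns unoriented lines, so we still have to show that $F(z)$ lies between the two tips. Consider
$$\tau(z)=\frac{\langle F(z)-F(a),\,F(b)-F(a)\rangle}{|F(b)-F(a)|^2}.$$
By the claim, $\tau$ omits the values $0$ and $1$ on the connected set $D_\delta(a,b)$. Since $\tau(a)=0$ and $\tau(b)=1$, it takes the value $\frac12$ on the open segment from $a$ to $b$. Hence $0<\tau<1$ on $D_\delta(a,b)$. The triangle with vertices $F(a),F(b),F(z)$ therefore has acute angles at $F(a)$ and $F(b)$. By the claim, both angles are less than $\theta$.
\end{proof}

\begin{lemma}\label{qc}
Every $F\in\homeo^k_1(M)$ is quasiconformal in a neighborhood of $0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the constant that Lemma~\ref{spindles} gives for $F$ and $\theta=\pi/4$. Let $\beta$ be the constant that it gives for $F^{-1}$ and $\theta=\alpha$. For all sufficiently small $\gamma\in(0,\alpha)$, every $\gamma$-radial pair satisfies
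\begin{equation}\label{eq-radial}
|F(a)|<\beta\qquad\text{and}\qquad\angle\big([F(b)-F(a)],[F(a)]\big)<\beta.
\end{equation}
Indeed, a sequence of counterexamples with $\gamma_j\to0$ would have a subsequence along which both lines tend to the same limit, by Lemmas~\ref{tangent} and~\ref{chords}. Fix such a $\gamma$, with the closure of $B(0,\gamma)$ inside the domain on which we are working. Put
$$\Omega=B(0,\gamma)\setminus\{0\},\qquad \Lambda=\frac2{\sin\alpha},\qquad K=\Big(\frac{2\Lambda}{\sin\beta}\Big)^n,$$
and let $\mu$ be the finite Borel measure on $\Omega$ given by $\mu(X)=|F(X)|$.

Fix a compact set $Z\subset\Omega$. For $x\in Z$ and a vector $h\ne0$, let
$$a=x-\Lambda|h|\frac{x}{|x|},\qquad b=x+\Lambda|h|\frac{x}{|x|}.$$
Suppose that $|h|$ is small enough, depending on $Z$ but not on $x$. Then $B(x,\Lambda|h|)\subset\Omega$ and the pair $(a,b)$ is $\gamma$-radial. Also $|F(b)-F(a)|<\beta|F(a)|$, since near $Z$ the map $F$ is uniformly continuous and bounded away from $0$. By~\eqref{eq-radial}, the pair $(F(a),F(b))$ is $\beta$-radial. Our choices of $\alpha$ and $\beta$ now give
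$$D_\beta\big(F(a),F(b)\big)\subset F\big(D_\alpha(a,b)\big)\subset D_{\pi/4}\big(F(a),F(b)\big).$$

By~\eqref{eq-balls}, we have $B(x,2|h|)\subset D_\alpha(a,b)\subset B(x,\Lambda|h|)$. The right-hand inclusion in the display therefore gives $|F(x+h)-F(x)|\le|F(b)-F(a)|$. The left-hand inclusion shows that $F(B(x,\Lambda|h|))$ contains a ball of radius $\frac12|F(b)-F(a)|\sin\beta$. Combining these,
\begin{equation}\label{eq-key}
\frac{|F(x+h)-F(x)|^n}{|h|^n}\le K\,\frac{\mu\big(B(x,\Lambda|h|)\big)}{|B(x,\Lambda|h|)|}.
\end{equation}
The constant $K$ does not depend on $Z$.

By Fubini's theorem, the integral over $x\in Z$ of the right side of~\eqref{eq-key} is at most $K\mu(\Omega)$. So the difference quotients of $F$ are locally bounded in $L^n$, and $F\in W^{1,n}_{\mathrm{loc}}(\Omega)$. By Lebesgue's differentiation theorem for measures, the right side has a finite limit as $h\to0$ for almost every $x$. Stepanov's theorem then shows that $F$ is differentiable almost everywhere in $\Omega$.

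At a point $x$ of differentiability, $F(B(x,t))$ lies within distance $o(t)$ of $F(x)+dF_x(B(0,t))$. So the upper limit of the right side of~\eqref{eq-key} is at most $K|\det dF_x|$, and $\|dF_x\|^n\le K|\det dF_x|$. Thus $F$ is $K$-quasiconformal on $\Omega$, and by (Q2) on $B(0,\gamma)$.
\end{proof}

\subsection{Property (B$_k$): Mapping strongly convergent sequences}

This step needs no hypothesis on $F^{-1}$.

\begin{lemma}\label{strong}
Suppose that $F\in\homeo(M)$ carries $k$-dimensional $C^1$-submanifolds to $C^1$-submanifolds. Let $\{(p_j,V_j)\}$ be a sequence of $k$-planes at regular points that converges strongly to $(0,V)$. Then $dF_{p_j}(V_j)$ converges, and its limit is $T_0F(N)$ for some $C^1$-submanifold $N$ with $T_0N=V$.
\end{lemma}

\begin{proof}
Let $W$ and $W'$ be subsequential limits of $dF_{p_j}(V_j)$. Apply Proposition~\ref{discs} to the two corresponding subsequences, obtaining a submanifold $N$. For infinitely many terms of each subsequence, $N$ contains a neighborhood of $p_j$ in $p_j+V_j$. For such a term, $dF_{p_j}(V_j)\subset T_{F(p_j)}F(N)$, and equality holds because $dF_{p_j}$ is invertible. The tangent planes of $F(N)$ vary continuously, so $W=T_0F(N)=W'$. The lemma follows by compactness of the Grassmannian.
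\end{proof}

\begin{proof}[Proof of Proposition~\ref{forward}]
Apply Lemmas~\ref{tangent}, \ref{qc} and~\ref{strong} at each point of $M$.
\end{proof}

\section{Recovering $\homeo^k_1(M)$}\label{sec-reverse}

We now prove the reverse direction.

\begin{prop}\label{reverse}
If $F\in\homeo(M)$ has properties \PA{} and \PB{k}, then $F\in\homeo^k_1(M)$.
\end{prop}

Throughout the section, $F$ has these two properties and $E$ is the set from \PB{k}. We again use charts in which the point under consideration and its image are both $0$, and we take $K$ such that $F$ is $K$-quasiconformal near $0$. Lemma~\ref{limitdiff} defines $\Psi=\Psi_0$ on planes of dimension at most $k$. By~\eqref{eq-psi}, $\Psi(\ell)\subset\Psi(V)$ whenever $\ell\subset V$.

\subsection{Blow-ups}

Given centers $a_j\to0$ and scales $r_j\to0^+$, define
$$F_j(z)=\frac{F(a_j+r_jz)-F(a_j)}{|F(a_j+r_je_1)-F(a_j)|}.$$
On any fixed ball and for large $j$, this map is $K$-quasiconformal and, by (Q4), $\eta$-quasisymmetric. It satisfies $F_j(0)=0$ and $|F_j(e_1)|=1$. Quasisymmetric maps with this normalization are locally equicontinuous, and a subsequence converges locally uniformly to an $\eta$-quasisymmetric embedding $G:\R^n\to\R^n$ \cite[Chapter 10]{Heinonen}. We call any such limit a \emph{blow-up}.

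Quasisymmetry makes $G$ proper. By invariance of domain, it is a homeomorphism of $\R^n$, and it fixes $0$. By (Q1), the differentials $dF_j$ are bounded in $L^n$ on each ball. So along the subsequence they converge weakly in $L^n_{\mathrm{loc}}$ to $dG$.

\begin{lemma}\label{blowup}
Let $V$ be a plane of dimension at most $k$, and let $G$ be a blow-up such that either
\begin{enumerate}[label=$(\roman*)$]
\item $a_j=0$ for all $j$, or
\item $a_j\to0$ along a line $\ell\subset V$, and $r_j=o(|a_j|)$.
\end{enumerate}
Then $G(V)=\Psi(V)$.
\end{lemma}

\begin{proof}
It suffices to show that $G(V)\subset\Psi(V)$. Indeed, $G(V)$ is closed, and by invariance of domain it is then also open in $\Psi(V)$.

In case $(i)$, let $P(z)$ be the orthogonal projection onto $\Psi([z])^\perp$, for $z\ne0$. It is continuous in $z$ by Lemma~\ref{limitdiff}, and it is constant along rays. Every limit differential along a line $\ell$ sends $\ell$ to $\Psi(\ell)$, so
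$$\frac{|P(x)\,dF_x(x)|}{\|dF_x\|\,|x|}\longrightarrow0\qquad\text{as }x\to0\text{ in }E.$$
Hence on each ball we have $|P(z)\,d(F_j)_z(z)|\le\varepsilon_j\|d(F_j)_z\|$ almost everywhere, with constants $\varepsilon_j\to0$. The right side tends to $0$ in $L^n$. Passing to the weak limit gives $P(z)\,dG_z(z)=0$ almost everywhere.

The map $G$ is continuous and lies in $W^{1,n}_{\mathrm{loc}}$. So for almost every unit vector $u$, the function $t\mapsto P(u)G(tu)$ is locally absolutely continuous on $(0,\infty)$, with derivative $0$ almost everywhere. It tends to $0$ as $t\to0$, so it vanishes. By continuity, it vanishes for every $u$. Thus $G(\ell)\subset\Psi(\ell)$ for every line $\ell$, and $G(V)\subset\Psi(V)$.

In case $(ii)$, let $P$ be the orthogonal projection onto $\Psi(V)^\perp$, and fix $v\in V$ and $R>0$. Any points $x_j\in B(a_j,Rr_j)$ converge to $0$ along $\ell$. By~\eqref{eq-psi},
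$$\sup\Big\{\frac{|P\,dF_x(v)|}{\|dF_x\|}:x\in E\cap B(a_j,Rr_j)\Big\}\longrightarrow0.$$
As before, $P\,dG(v)=0$ almost everywhere. So the continuous map $P\circ G$ has vanishing weak derivative in the direction $v$, and $PG(v)=PG(0)=0$.
\end{proof}

\begin{lemma}\label{psi}
The tangent map $\bar dF_0$ exists and is a homeomorphism, and $\bar dF_0(V)=\Psi(V)$ for every plane $V$ of dimension at most $k$.
\end{lemma}

\begin{proof}
Let $x_j\to0$ along $\ell$, and take $a_j=0$ and $r_j=|x_j|$. Every subsequence has a further subsequence along which $F_j\to G$ and $x_j/r_j\to u\in\ell$. Along it, $[F(x_j)]\to[G(u)]=\Psi(\ell)$ by Lemma~\ref{blowup}. So $\bar dF_0$ exists and equals $\Psi$ on lines.

Now fix any blow-up $G$ with centers $0$. It is a bijection of $\R^n$ that sends each line $\ell$ onto $\Psi(\ell)$. So the continuous map $\bar dF_0$ is a bijection, and hence a homeomorphism. Finally, $\bar dF_0(V)=G(V)=\Psi(V)$.
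\end{proof}

\subsection{The forward map}

\begin{lemma}\label{forwardmap}
The map $F$ carries every $k$-dimensional $C^1$-submanifold $N$ to a $C^1$-submanifold.
\end{lemma}

\begin{proof}
Suppose that $0\in N$, and let $V=T_0N$. The point at the origin of our chart is arbitrary. So by Lemma~\ref{secants}, it suffices to show that every limiting secant of $F(N)$ at $0$ lies in $\Psi(V)$.

Write such a secant as $\lim[F(y_j)-F(x_j)]$, where $x_j\ne y_j$ are points of $N$ converging to $0$. Put $r_j=|y_j-x_j|$. After passing to a subsequence, $(y_j-x_j)/r_j$ converges to a unit vector $v\in V$, and one of the following two cases holds.

In the first case, $x_j/r_j$ converges to a point $x$, which must lie in $V$. Take a blow-up $G$ with centers $0$ and scales $r_j$. The secant is $[G(x+v)-G(x)]$, and it lies in $\Psi(V)$ by Lemma~\ref{blowup}$(i)$.

In the second case, $|x_j|/r_j\to\infty$ and $x_j\to0$ along a line, which must lie in $V$. Take a blow-up $G$ with centers $x_j$ and scales $r_j$. The secant is $[G(v)]$, and it lies in $\Psi(V)$ by Lemma~\ref{blowup}$(ii)$.
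\end{proof}

\subsection{The inverse map}

\begin{lemma}\label{inversemap}
The map $F^{-1}$ also has properties \PA{} and \PB{k}.
\end{lemma}

\begin{proof}
By (Q1), $F^{-1}$ is locally quasiconformal and $F(E)$ has full measure. The points of $F(E)$ are regular for $F^{-1}$, with $d(F^{-1})_{F(x)}=(dF_x)^{-1}$. We check the criterion of Lemma~\ref{limitdiff} for this set.

Let $W$ be a $k$-plane. By Lemma~\ref{psi}, there is a line $\ell_0$ with $\Psi(\ell_0)\subset W$. Choose $A_0\in\LL_0(\ell_0)$ and put $V=A_0^{-1}(W)$. Then $\ell_0\subset V$, so $W=\Psi(V)=\bar dF_0(V)$.

Suppose that $x_j\in E$ and that $F(x_j)\to0$ along a line $\ell'\subset W$. Since $\bar dF_0$ is injective, the only possible accumulation point of $[x_j]$ is $\ell=(\bar dF_0)^{-1}(\ell')$, and $\ell\subset V$. So every limit differential of $F^{-1}$ along $\ell'$ is the inverse of an element of $\LL_0(\ell)$. It therefore sends $W$ to $V$, and $V$ does not depend on $\ell'$ or on the limit differential.
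\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[Proof of Proposition~\ref{reverse}]
By Lemma~\ref{inversemap}, we may apply Lemma~\ref{forwardmap} to both $F$ and $F^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{forward} gives the forward direction and the final assertion, since the regular points have full measure by (Q1). Proposition~\ref{reverse} gives the reverse direction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{onesided}]
If $F^{-1}$ also preserves these submanifolds, then $F$ has \PA{} by Theorem~\ref{main}. If $F$ has \PA, then it has \PB{k} by (Q1) and Lemma~\ref{strong}, and so $F\in\homeo^k_1(M)$.
\end{proof}

\section{Consequences of the characterization}\label{sec-consequences}

In this section we prove Theorems~\ref{nested}, \ref{regularity} and~\ref{polish}. Limit differentials are taken with respect to the set of all regular points.

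\subsection{Dependence on the dimension}

\begin{proof}[Proof of Theorem~\ref{nested}]
Theorem~\ref{main} and Lemma~\ref{limitdiff} give $\homeo^k_1(M)\le\homeo^m_1(M)$ for $m\le k$.

Let $F\in\homeo^2_1(M)$ and $p\in M$. By Lemma~\ref{psi}, $\bar dF_p$ is a bijection between real projective spaces of dimension $n-1\ge2$ that sends projective lines onto projective lines. By the fundamental theorem of projective geometry, it is induced by a linear isomorphism $L$. If $A\in\LL_p(\ell)$, then $A(V)=\Psi_p(V)=L(V)$ for $V=\ell$ and for every $2$-plane $V\supset\ell$. So $L^{-1}A$ preserves $\ell$ and every line of $T_pM/\ell$. Hence it acts on $T_pM/\ell$ as a scalar.

Conversely, suppose that $F$ is locally quasiconformal and that such an $L$ exists at every point. Then $A(V)=L(V)$ for every $A\in\LL_p(\ell)$ and every plane $V\supset\ell$, of any dimension. By Lemma~\ref{limitdiff} and Theorem~\ref{main}, $F\in\homeo^k_1(M)$ for all $k$. This proves the characterization and the equalities. The two inclusions are proper by parts $(i)$ and $(ii)$ of Theorem~\ref{examples}.
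\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem~\ref{regularity}]
Part $(i)$ follows from Theorem~\ref{main}.

For $(ii)$, work in charts with $p=F(p)=0$, and let $G$ be a blow-up with centers $0$. It is $\eta$-quasisymmetric and sends each line $\ell$ onto $\bar dF_0(\ell)$. Choose constants with $0<c_1\le|G(z)|\le c_2$ for $1\le|z|\le2$. Let $u,v$ be unit vectors with $\varepsilon=|u-v|\in(0,1]$, and let $\theta$ be the angle between $\bar dF_0([u])$ and $\bar dF_0([v])$. Put $m=\lfloor1/\varepsilon\rfloor$ and $t_i=1+i\varepsilon$. For $0\le i<m$,
$$c_1\sin\theta\le|G(t_iu)-G(t_iv)|\le\eta(2)\,|G(t_iu)-G(t_{i+1}u)|.$$
The points $G(t_iu)$ lie in order along a line, so summing over $i$ gives $mc_1\sin\theta\le2\eta(2)c_2$. Since $m\ge1/(2\varepsilon)$, the map $\bar dF_0$ is Lipschitz. The map $G^{-1}$ is also quasisymmetric, so the same argument applies to the inverse.

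For $(iii)$, it is enough to work in one pair of charts. Let $\LL_p=\bigcup_\ell\LL_p(\ell)$ be the cluster set of $[dF_x]$ as $x\to p$. Let $\Sigma$ be the set of $p$ for which $\LL_p$ has more than one element. For every $q$ and $\ell$, we have $\bar dF_q(\ell)=A'(\ell)$ for some $A'\in\LL_q$. If $\LL_p=\{A\}$, then $[dF_x]\to A$ as $x\to p$, and so $\LL_q$ shrinks to $\{A\}$ as $q\to p$. Thus the conclusion of $(iii)$ holds for $p\notin\Sigma$.

The set $\Sigma$ is the union of the countably many sets
$$\Sigma_{\ell,m}=\{p:\ \angle(A\ell,A'\ell)>1/m\ \text{ for some }A,A'\in\LL_p\},$$
where $m\geq1$ is an integer and $\ell$ ranges over a countable dense set of lines. We claim that no sequence $q_j\in\Sigma_{\ell,m}$ converges to a point $p$ along $\ell$. If one did, we could choose regular points $x_j,y_j$ within distance $o(|q_j-p|)$ of $q_j$ such that $\angle(dF_{x_j}(\ell),dF_{y_j}(\ell))>1/m$. Both $x_j$ and $y_j$ converge to $p$ along $\ell$, so both lines converge to $\bar dF_p(\ell)$. This contradiction proves the claim.

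So for each $p\in\Sigma_{\ell,m}$ there is an integer $i$ such that $\angle([q-p],\ell)\ge1/i$ for all $q\in\Sigma_{\ell,m}$ with $0<|q-p|<1/i$. Divide the points with a given value of $i$ into countably many sets of diameter less than $1/i$. Each of these is the graph of a Lipschitz function on a subset of $\ell^\perp$, and so it lies in a Lipschitz hypersurface.
\end{proof}

\subsection{Polish topologies}

We follow the strategy that Cohen--Kallman~\cite{CK} used for groups of interval homeomorphisms; see also Mann~\cite{Mann}. The first step is Kallman's commutator argument~\cite{Kallman}. The new ingredient is the exhaustion of the group by quasiconformality constants.

\begin{proof}[Proof of Theorem~\ref{polish}]
Suppose that $\mathcal G=\homeo^k_1(M)$ has a Polish group topology. Let $U,U'\subset M$ be open. An element $f$ satisfies $f(U)\cap U'=\emptyset$ if and only if $fgf^{-1}$ commutes with $g'$ for all $g,g'\in\mathcal G$ supported in $U$ and $U'$, respectively. This is because every nonempty open set supports two noncommuting diffeomorphisms. So $\{f:f(U)\cap U'=\emptyset\}$ is closed in $\mathcal G$.

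Let $Z\subset M$ be compact and let $O\subset M$ be open. Then $\{f:f(Z)\subset O\}$ is the union of the closed sets $\{f:f(U)\cap(M\setminus\overline{U'})=\emptyset\}$, where $U$ and $U'$ are finite unions of members of a countable base with $Z\subset U$ and $\overline{U'}\subset O$. So the inclusion of $\mathcal G$ into $\homeo(M)$, with the compact-open topology, is Borel. A Borel homomorphism from a Polish group to a separable topological group is continuous \cite[Theorem 9.10]{Kechris}. Hence the inclusion is continuous.

Identify a chart of $M$ with $\R^n$. Let $\mathcal H\le\mathcal G$ be the subgroup of elements that are the identity off the closed unit ball. It is closed, and so it is Polish. Let $\mathcal H_K$ be the set of $f\in\mathcal H$ such that $f$ and $f^{-1}$ are $K$-quasiconformal on $\R^n$. These sets are closed by (Q3). By Theorem~\ref{main} and compactness of the ball, they cover $\mathcal H$ as $K$ ranges over the positive integers. By Baire's theorem some $\mathcal H_K$ has nonempty interior in $\mathcal H$, so countably many of its left translates cover $\mathcal H$. Therefore every uncountable subset of $\mathcal H$ contains distinct elements $f,f'$ such that $f^{-1}f'$ and its inverse are $K^2$-quasiconformal.

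Choose a smooth radial diffeomorphism $g$ that is supported in $\{\frac12<|x|<1\}$ and is not $K^2$-quasiconformal. For $S\subset\mathbb N$, define $f_S(x)=2^{-i}g(2^ix)$ when $2^{-i-1}<|x|<2^{-i}$ with $i\in S$, and $f_S(x)=x$ otherwise. This is a radial map whose function $\sigma$ is bounded away from $0$ and $\infty$. By Lemma~\ref{ex-radial} and Theorem~\ref{main}, $f_S\in\mathcal H$. If $i\in S'\setminus S$, then $f_S^{-1}f_{S'}$ is a rescaled copy of $g$ on the $i$th annulus, so it is not $K^2$-quasiconformal. The uncountable family $\{f_S\}$ gives a contradiction.
\end{proof}

\begin{thebibliography}{BNV26}

\bibitem[AG65]{AG} S.~B. Agard and F.~W. Gehring, \emph{Angles and quasiconformal mappings}, Proc. London Math. Soc. (3) \textbf{14A} (1965), 1--21.

\bibitem[BG12]{BG} F.~Bigolin and G.~H. Greco, \emph{Geometric characterizations of $C^1$ manifolds in Euclidean spaces by tangent cones}, arXiv:1202.2760.

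\bibitem[BNV26]{BNV} K.~W. Booth, A.~Nolte, and Y.~Verberne, \emph{Graphs of quasicircles and quasiconformal homeomorphisms}, arXiv:2601.09892.

\bibitem[Boo24a]{Booth} K.~W. Booth, \emph{A local characterization for homeomorphisms that preserve continuously differentiable curves}, arXiv:2410.21460.

\bibitem[Boo24b]{BoothAut} K.~W. Booth, \emph{Automorphisms of smooth fine curve graphs}, arXiv:2410.21463.

\bibitem[CK14]{CK} M.~P. Cohen and R.~R. Kallman, \emph{$\mathrm{PL}_+(I)$ is not a Polish group}, arXiv:1407.7910.

\bibitem[Glu68]{Gluck} H.~Gluck, \emph{Geometric characterization of differentiable manifolds in Euclidean space. II}, Michigan Math. J. \textbf{15} (1968), 33--50.

\bibitem[Hei01]{Heinonen} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Universitext, Springer, 2001.

\bibitem[Kal86]{Kallman} R.~R. Kallman, \emph{Uniqueness results for homeomorphism groups}, Trans. Amer. Math. Soc. \textbf{295} (1986), 389--396.

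\bibitem[Kec95]{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[LRW22]{LRW} F.~Le Roux and M.~Wolff, \emph{Automorphisms of some variants of fine graphs}, arXiv:2210.05460.

\bibitem[Man16]{Mann} K.~Mann, \emph{$\mathrm{PL}(M)$ admits no Polish group topology}, arXiv:1602.02146.

\bibitem[Nta21]{Nta} D.~Ntalampekos, \emph{Metric definition of quasiconformality and exceptional sets}, arXiv:2111.02918.

\bibitem[Ros55]{Ros} A.~Rosenthal, \emph{On the continuity of functions of several variables}, Math. Z. \textbf{63} (1955), 31--38.

\bibitem[Taa68]{Taari} O.~Taari, \emph{Raumwinkel und Quasikonformit\"at}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{426} (1968).

\bibitem[V\"ai71]{Vaisala} J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics 229, Springer, 1971.

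\bibitem[Whi34]{Whitney} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
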